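\documentclass[english,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\an}{\mathrm{an}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}

\begin{document}
\title[Hyperbolicity in arbitrary characteristic]{Non-archimedean hyperbolicity of the moduli of curves in arbitrary characteristic}
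\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rigid analytic families of smooth curves of genus $g\geq 2$ over a complete algebraically closed non-archimedean field $K$ of any characteristic $p\geq 0$. For $N\geq 3$ invertible in $K$, we show that every rigid analytic morphism from a reduced algebraic variety to $\M^{[N]}_{g,K}$ is algebraic. For $p=0$ this is a theorem of Sun. We also determine when the level structure can be omitted. All families over reduced algebraic bases are algebraic if and only if $p=0$ or $p>2g+1$. Their moduli maps are always algebraic in exactly one further case, namely $(g,p)=(2,5)$. The main step is that a family over an open annulus, with a level structure prime to the residue characteristic, has constant stable reduction. This also gives a big Picard theorem in several variables and an analogue of Royden's theorem on the Teichm\"uller metric.
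\end{abstract}

\maketitle

\section{Introduction}
Non-archimedean versions of the Picard and Borel theorems have been proved for several moduli spaces. Javanpeykar and Vezzani \cite{JV} treated Brody hyperbolicity for the moduli of abelian varieties in residue characteristic zero. Sun \cite{Sun} proved Borel and Brody hyperbolicity for the moduli of curves. Over discretely valued $p$-adic fields there are extension and algebraicity theorems for Shimura varieties and period images \cite{OSZ,BOSY}. In all of these works the ground field has characteristic zero. In this paper we treat the moduli of curves in every characteristic, with and without level structure.

Throughout, $K$ is an algebraically closed field, complete for a non-trivial non-archimedean absolute value. We write $p\geq 0$ for the characteristic of $K$, $R$ for its valuation ring and $k$ for its residue field. The genus $g$ is at least $2$. The following notions are those of \cite{Sun} and \cite{JV} when $p=0$.

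\begin{defi}
A $K$-scheme $X$ of finite type is \emph{$K$-analytically Borel hyperbolic} if all morphisms $S^{\an}\to X^{\an}$, with $S$ reduced and of finite type over $K$, are algebraic. It is \emph{$K$-analytically Brody hyperbolic} if all morphisms $G^{\an}\to X^{\an}$, with $G$ a smooth connected algebraic group, are constant.
\end{defi}

Our first result removes the hypothesis $p=0$ from \cite[Theorems A and B]{Sun}.

\begin{thmx}\label{thmA}
Let $N\geq 3$ be invertible in $K$. Then the moduli space $\M^{[N]}_{g,K}$ of genus $g$ curves with level $N$-structure is $K$-analytically Borel hyperbolic and $K$-analytically Brody hyperbolic.
\end{thmx}

One would like the same statement for the stack $\M_{g,K}$ itself. This is false in general, and we find the exact range in which it holds. By an \emph{analytic family} we mean a smooth proper morphism of analytic spaces whose geometric fibres are connected curves of genus $g$. It has a \emph{moduli map} to the analytification of the coarse space $M_{g,K}$ of $\M_{g,K}$. It is \emph{isotrivial} if this map is constant.

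\begin{thmx}\label{thmB}
The following are equivalent.
\begin{itemize}
\item[(i)] For every reduced $K$-scheme $S$ of finite type, every analytic family over $S^{\an}$ is algebraic.
\item[(ii)] For every smooth connected algebraic group $G$, every analytic family over $G^{\an}$ is isotrivial.
\item[(iii)] Either $p=0$ or $p>2g+1$.
\end{itemize}
Moreover, the moduli maps of all the families in \textup{(i)} are algebraic if and only if \textup{(iii)} holds or $(g,p)=(2,5)$.
\end{thmx}

Behind these results is a local statement. For $x\in\M^{[N]}_g(K)$, let $\mathcal C_x$ be the stable model over $R$ of the corresponding curve. Then
\[
Q_x:=H^0(\mathcal C_x,\omega_{\mathcal C_x/R}^{\otimes 2})
\]
is a lattice in the cotangent space at $x$. Let $\D$ be the open unit disc and $\D^*=\D\setminus\{0\}$. As in \cite[Definition 4.5]{RV}, the \emph{Kobayashi--Royden length} of a tangent vector $v$ at $x$ is
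\[
|v|_{\mathrm{KR}}:=\inf\{\,|c|^{-1} : \text{there is } f\colon\D\to\M^{[N],\an}_{g,K}\text{ with } f(0)=x,\ f'(0)=cv\,\}.
\]
We denote by $\Mb^{[N]}_g$ the compactification by stable curves, recalled in Section~\ref{recollections}.

\begin{thmx}\label{thmC}
Let $N\geq 3$ be invertible in $k$.
\begin{itemize}
\item[(i)] Let $B$ be an open disc or an open annulus $\{r_1<|z|<r_2\}$ with $0\leq r_1<r_2\leq\infty$. For every morphism $f\colon B\to\M^{[N],\an}_{g,K}$, all points of $f(B(K))$ have the same reduction in $\Mb^{[N]}_g(k)$.
\item[(ii)] For every reduced analytic space $W$, every morphism $W\times(\D^*)^a\to\M^{[N],\an}_{g,K}$ extends to a morphism $W\times\D^a\to\Mb^{[N],\an}_{g,K}$.
\item[(iii)] Every $x\in\M^{[N]}_g(K)$ has an open neighbourhood $P_x\cong\D^{3g-3}$ which contains the image of every morphism $\D\to\M^{[N],\an}_{g,K}$ passing through $x$. For every tangent vector $v$ at $x$,
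\[
|v|_{\mathrm{KR}}=\max_{q\in Q_x}|\langle q,v\rangle|.
\]
\end{itemize}
\end{thmx}

The last formula is an analogue of Royden's theorem \cite{Roy} that the Kobayashi metric of Teichm\"uller space is dual to the $L^1$-norm on quadratic differentials.

The proof in \cite{Sun} obtains symmetric differentials from complex Hodge theory and then applies the extension theorem of Cherry--Ru \cite{CR}, so it is tied to characteristic zero. We work on the special fibre instead. A map from an annulus reduces to a map from a tree of rational curves. On an extremal non-contracted component of this tree, the stable curve can acquire new nodes at no more than two points, and a theorem of Szpiro excludes such pencils. The facts about stable curves are collected in Section~\ref{recollections}, and the passage from extension to algebraicity is prepared in Section~\ref{testing}. Theorems~\ref{thmC} and~\ref{thmA} are proved in Section~\ref{annuli}. Theorem~\ref{thmB} is proved in Section~\ref{nolevel}, where the delicate case is $p=2g+1$.

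Two earlier ideas enter the argument. Javanpeykar and Vezzani \cite{JV} deduce Brody hyperbolicity of the generic fibre of a proper $R$-scheme from a condition on its special fibre. Their criterion does not apply directly here, since $\M^{[N]}_g$ is not proper. The use of pencils of stable curves to contract rational curves goes back to the purity theorem of Moret-Bailly \cite{MB85} for algebraic families, which was extended by de Jong--Oort \cite{dJO} and Mochizuki \cite{Moc}. Theorem~\ref{thmC}(i) is an analytic counterpart of those results.

For $p>0$ and $g\geq2$, the analogue of Theorem~\ref{thmA} for $\mathcal A^{[N]}_{g,K}$ is false: compose a Moret-Bailly pencil \cite{MB81} with a transcendental entire function. These pencils consist of non-ordinary abelian varieties, which suggests a question that we do not settle.

\begin{ques}
For $p>0$, is the ordinary locus of $\mathcal A^{[N]}_{g,K}$ $K$-analytically Borel hyperbolic?
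\end{ques}

\noindent{\bf Conventions.} We view rigid spaces as strictly $K$-analytic Berkovich spaces \cite{Ber}. If $Z$ is a closed subset of the special fibre of a formal $R$-scheme, $\tube{Z}$ denotes its preimage in the generic fibre. We often use that an invertible function $h$ on $\D$ satisfies $|h/h(0)-1|<1$ at every point. In particular $|h|$ is constant.

\section{Recollections about stable curves}\label{recollections}

\subsection{Level structures}
Put $d=3g-3$ and let $N\geq3$. A level $N$-structure on a smooth curve is a basis of the $N$-torsion of its Jacobian. (Requiring the basis to be symplectic selects a union of connected components, so our results hold for that convention too.) Thus $\M^{[N]}_g\to\M_g[1/N]$ is a torsor under $G_N=\mathrm{GL}_{2g}(\Z/N)$. Let $\Mb^{[N]}_g$ be the normalization of the stack $\Mb_g[1/N]$ in $\M^{[N]}_g$. We use the following standard facts.

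\begin{itemize}
\item[(M1)] $\Mb^{[N]}_g$ is a projective scheme over $\Z[1/N]$, finite over $\Mb_g[1/N]$. See \cite{Del} and \cite[Proposition 2.3.4]{PdJ}. In particular it carries a stable curve, which is smooth exactly over $\M^{[N]}_g$.
\item[(M2)] A geometric point of $\Mb_g[1/N]$ given by a curve with $\delta$ nodes has an \'etale neighbourhood $V$ with \'etale coordinates $t_1,\dots,t_d$ over $\Z$ such that the following holds. At each geometric point of $V$, the number of nodes of the curve is the number of $i\leq\delta$ with $t_i=0$ \cite[\S1]{DM}. If $\pi$ is the stable curve over $V$, the Kodaira--Spencer map identifies $\pi_*\omega_\pi^{\otimes2}$ with the free module on the $dt_i/t_i$ for $i\leq\delta$ and the $dt_i$ for $i>\delta$ \cite{Kato}.
\item[(M3)] By the Picard--Lefschetz formula, the monodromy of the level cover around $t_i=0$, $i\le\delta$, has order dividing $N$. By Abhyankar's lemma we may therefore choose $V$ so that the cover is trivial over $V[t_1^{\pm1/N},\dots,t_\delta^{\pm1/N}]$.
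\end{itemize}

Over an affinoid base, an analytic family is the analytification of a canonically polarized projective family, by relative GAGA \cite{Con}. Hence its level $N$-structures form a $G_N$-torsor, and $\M^{[N],\an}_{g,K}$ classifies analytic families with level $N$-structure.

\subsection{Pencils of stable curves}
In this subsection the ground field is algebraically closed of any characteristic.

\begin{thm}[Szpiro \cite{Szp}]\label{szpiro}
Let $X\to\Gamma$ be a non-isotrivial stable curve of genus $g\geq2$ over a smooth connected projective curve of genus $q$. Suppose that the generic fibre is smooth and that there are $s$ singular fibres.
\begin{itemize}
\item[(i)] If $q=0$, then $s\geq3$.
\item[(ii)] One has $\omega_{X/\Gamma}^2>0$. If the Kodaira--Spencer class is non-zero, then $\omega_{X/\Gamma}^2$ is bounded above in terms of $g$, $q$ and $s$.
\end{itemize}
\end{thm}

Nguyen \cite{Ngu} improved (i) to $s\geq4$ in positive characteristic, but we do not need this. We need (i) for pencils which may lie in the boundary.

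\begin{prop}\label{pencil}
Let $X\to\PP^1$ be a stable curve of genus $g$ whose geometric fibres over $\Gm$ all have the same number of nodes. Then its moduli map is constant.
\end{prop}

\begin{proof}
A finite unramified scheme over $\PP^1$ is the disjoint union of a finite \'etale cover and a zero-dimensional scheme. The cover is a disjoint union of sections, as $\PP^1$ is simply connected. Apply this to the relative singular locus of $X$. By hypothesis its zero-dimensional part lies over $\{0,\infty\}$. Separate the two branches of $X$ along each of the sections. This gives finitely many stable pointed curves over $\PP^1$, smooth over $\Gm$, from which $X$ is recovered by gluing. It suffices to show that each of them is constant over $\Gm$. Consider one, of genus $h$.

If $h=0$, the cross-ratios of the marked points are morphisms $\Gm\to\PP^1\setminus\{0,1,\infty\}$, so they are constant.

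If $h\geq1$, forget the marked points, keeping one when $h=1$, and stabilize. The resulting family $X'$ is isotrivial. For $h\geq2$ this is Theorem~\ref{szpiro}(i). For $h=1$, take a prime $\ell\geq7$ different from the characteristic. The cover of level $\ell$-structures is \'etale over $\Gm$, and tame at $0$ and $\infty$ by semistability. Its components are thus rational, and their maps to the modular curve $X(\ell)$, which has positive genus, are constant.

All closed fibres of $X'$ are therefore isomorphic to one smooth curve $C$, pointed if $h=1$. The scheme $\mathrm{Isom}(C\times\PP^1,X')$ is finite, unramified and surjective over $\PP^1$, so it has a section. The marked points now define morphisms $\PP^1\to C$, and these are constant.
\end{proof}

\section{Testing algebraicity on punctured polydiscs}\label{testing}

Call a $K$-scheme \emph{good} if it is the complement of a strict normal crossing divisor in a smooth projective $K$-scheme. By de Jong's theorem \cite[Theorem 4.1]{dJ}, every reduced affine $K$-scheme of finite type is the image of a good scheme under a proper morphism. Algebraicity of a morphism is Zariski local on the source. The next lemma therefore allows us to test it on good sources.

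\begin{lem}\label{descent}
Let $\pi\colon S'\to S$ be a proper surjection of reduced $K$-schemes of finite type, and let $X$ be separated of finite type over $K$. A morphism $f\colon S^{\an}\to X^{\an}$ is algebraic if $f\circ\pi^{\an}$ is.
\end{lem}

\begin{proof}
Let $\Gamma$ be the reduced image of the proper morphism $S'\to S\times X$. Then $\Gamma^{\an}$ and the graph of $f$ are reduced closed analytic subspaces with the same $K$-points, so they coincide. Hence $\Gamma\to S$ is bijective on $K$-points and induces isomorphisms of completed local rings. It is thus an isomorphism, and $\Gamma$ is the graph of an algebraic morphism.
\end{proof}

\begin{lem}\label{charts}
Let $S\subset\bar S$ be a good scheme with its compactification. Every point of $\bar S^{\an}$ has an open neighbourhood $W\times\D^a$, with $W$ smooth and connected, which meets $S^{\an}$ in $W\times(\D^*)^a$.
\end{lem}

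\begin{proof}
Let $x$ be the point. On a Zariski neighbourhood choose \'etale coordinates $z_1,\dots,z_n$ such that the boundary is $z_1\cdots z_a=0$ and $x$ lies on $Z=\{z_1=\dots=z_a=0\}$. The germs $(\bar S^{\an},x)$ and $((\A^a\times Z)^{\an},(0,x))$ are \'etale over the same germ of $\A^{n,\an}$, and they define the same extension of completed residue fields. By \cite[Theorem 3.4.1]{Ber} they are isomorphic over $\A^{n,\an}$. Now take a product neighbourhood of $(0,x)$ and rescale $z_1,\dots,z_a$.
\end{proof}

Analytification preserves connected components, so it is fully faithful on finite \'etale covers. We also need L\"utkebohmert's form of the Riemann existence theorem.

\begin{lem}\label{RET}
Let $S$ be a reduced $K$-scheme of finite type, and let $H$ be a finite group whose order $m$ is invertible in $K$. Then every $H$-torsor $T$ over $S^{\an}$ is algebraic.
\end{lem}

\begin{proof}
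For $p=0$ this is \cite[Theorem 3.1]{Lut}. We recall the argument for $p>0$, which is easier because $m$ is then invertible in $k$. By full faithfulness and descent of finite \'etale covers along proper surjections \cite[IX, 4.12]{SGA}, we may assume that $S$ is good.

Over any complete algebraically closed extension of $K$, an $H$-torsor on a closed annulus is trivialized by $z\mapsto z^m$ \cite[Theorem 6.3.5]{Ber}. After this substitution, an $H$-torsor on a product $W'\times\D^*$ becomes the pullback of its restriction to a slice $W'\times\{c\}$. Indeed, let $A\subset\D^*$ be a closed annulus containing $c$. An isomorphism between the two torsors on $W'\times A$ which is the identity on the slice is unique. It exists on each geometric fibre, hence \'etale locally on $W'$, and by uniqueness these isomorphisms glue.

Apply this to each variable in a chart $W\times(\D^*)^a$ of Lemma~\ref{charts}. There $T$ is a quotient by $\mu_m^a$ of $T_0\times(\D^*)^a$, with $T_0$ finite \'etale over $W$. So $T$ extends to a finite normal cover of $W\times\D^a$. Such extensions are unique, and they glue to a finite cover of $\bar S^{\an}$. This cover is algebraic by GAGA.
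\end{proof}

\section{From the residue field to $K$}\label{annuli}

Until the proof of Theorem~\ref{thmA}, assume that $N\geq3$ is invertible in $k$. Put
\[
U=\M^{[N]}_{g,K},\qquad Y=\Mb^{[N]}_g\otimes R.
\]
Since $Y$ is projective, $Y_K^{\an}$ is the generic fibre of the formal completion $\widehat Y$. We write $\red\colon Y(K)\to Y(k)$ for the reduction map.

Let $y\in Y(k)$ correspond to a curve with $\delta$ nodes, and choose $V$ as in (M2) and (M3). After subtracting constants in $R$ from the $t_i$ with $i>\delta$, all $t_i$ vanish at the given $k$-point. They are functions on the \'etale neighbourhood $Y\times_{\Mb_g}V$ of $y$. \'Etale maps induce isomorphisms on the tubes of $k$-points, so we obtain a finite morphism
\begin{equation}\label{chart}
t=(t_1,\dots,t_d)\colon\ \tube{y}\longrightarrow\D^d .
\end{equation}
The preimage of $\{t_1\cdots t_\delta\neq0\}$ is $\tube{y}\cap U^{\an}$. Over this locus $t$ is an \'etale cover, and it becomes trivial after extracting $N$-th roots of $t_1,\dots,t_\delta$.

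\begin{proof}[Proof of Theorem~\ref{thmC}\textup{(i)}]
Removing a $K$-point from an open disc gives an open annulus, so it suffices to treat annuli. Let $A=\{s_1\leq|z|\leq s_2\}\subset B$ with $s_1<s_2$ in $|K^\times|$. We show that $\red\circ f$ is constant on the $K$-points of $A^\circ=\{s_1<|z|<s_2\}$. As these annuli exhaust $B$, this will prove the statement.

By Raynaud's theorem \cite[Theorem 4.1]{BL} and semistable reduction (see \cite[\S4]{BPR}), $f|_A$ extends to a morphism $\mathfrak f\colon\mathfrak A\to\widehat Y$, where $\mathfrak A$ is a strictly semistable formal model of $A$ dominating the standard one. The special fibre of the standard model consists of two affine lines meeting in a node, whose tube is $A^\circ$. Since $A\subset\PP^{1,\an}$, the special fibre of $\mathfrak A$ is a tree of smooth rational curves. Let $E_-$ and $E_+$ be the strict transforms of the two affine lines. All other components are projective lines. The preimage of the node is a point or a connected union of such lines. So it suffices to prove that $\mathfrak f$ contracts every projective component.

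Suppose not. Among the projective components which are not contracted, choose one, $E$, at maximal distance from the chain joining $E_-$ to $E_+$. Call a point of $E$ \emph{outer} if it is the node through which the tree leads from $E$ to $E_-$ or to $E_+$. There are at most two outer points.

Let $x\in E(k)$ be any other point, and put $y=\mathfrak f(x)$. Let $Z_x$ be the union of $x$ and of the components, if any, that are reached from $E$ through $x$. These components are projective and lie farther from the chain than $E$ does, so they are contracted. As $Z_x$ is connected, $\mathfrak f(Z_x)=\{y\}$, and hence $f(\tube{Z_x})\subset\tube{y}$.

The tube $\tube{Z_x}$ is an open disc. Indeed, if $\eta_E\in A$ is the point corresponding to $E$, then $\tube{Z_x}$ is a component of $A\setminus\{\eta_E\}$ containing neither boundary point of $A$. It is therefore a component of $\PP^{1,\an}\setminus\{\eta_E\}$.

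Use the chart \eqref{chart} at $y$, and let $i\leq\delta$. Since $f$ takes values in $U^{\an}$, the function $t_i\circ f$ has no zero on this disc. Its absolute value is thus a constant $c_i<1$. Let $\xi$ be a coordinate on the disc or annulus $\tube{x}$ which reduces to a local parameter of $E$ at $x$. Write
\[
t_i\circ f=\sum_{n\in\Z}b_n\xi^n\qquad\text{on }\tube{x}.
\]
We have $|b_n|\rho^n\leq c_i$ for all $\rho<1$ close to $1$, so $|b_n|\leq c_i<1$. The restriction of $t_i\circ\mathfrak f$ to $\widehat\OO_{E,x}=k[\![\xi]\!]$ is $\sum_{n\geq0}\bar b_n\xi^n$, which is therefore zero. By (M2), the geometric generic fibre of the stable curve over $E$ has $\delta$ nodes, as does the fibre over $x$.

The number of nodes is thus constant on $E\cong\PP^1_k$ away from at most two points. By Proposition~\ref{pencil} the moduli map of $E$ is constant. Since $Y_k$ is finite over $\Mb_{g,k}$, the component $E$ is contracted, a contradiction.
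\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}\textup{(ii)}]
Let $f$ be the morphism and fix $c\in(\D^*)^a(K)$. Applying (i) to one variable at a time gives
\[
\red f(w,z)=\red f(w,c)\qquad\text{for all $K$-points }(w,z).
\]
An extension is unique if it exists, so we may pass to an admissible cover of $W$. We can thus assume that $W$ is affinoid and that $f(W\times\{c\})$ lies in the generic fibre $\mathcal V$ of an affine open subset of $\widehat Y$. By the displayed equality, $f$ maps all $K$-points into $\mathcal V$. These points are dense and $\mathcal V$ is compact, so $f$ factors through $\mathcal V$.

Embed $\mathcal V$ in a closed unit polydisc. Each coordinate of $f$ is a Laurent series $\sum_{n\in\Z^a}h_nz^n$ with $h_n\in\OO(W)$ and $|h_n|_{\sup}\,\rho^n\leq1$ for all $\rho\in(0,1)^a$. As $W$ is reduced, $h_n=0$ whenever $n$ has a negative entry. So the coordinates extend to functions bounded by $1$ on $W\times\D^a$, and these still satisfy the equations of $\mathcal V$.
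\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}\textup{(iii)}]
Use the chart \eqref{chart} at $y=\red(x)$ and put $a_i=t_i(x)$. Define
\[
u_i=t_i/a_i-1\quad(i\leq\delta),\qquad u_i=t_i-a_i\quad(i>\delta).
\]
These functions identify $P=\{|u_i|<1\text{ for all }i\}\subset\D^d$ with an open unit polydisc. As $N\in R^\times$, the binomial series gives $N$-th roots of $t_1,\dots,t_\delta$ on $P$. Hence $t^{-1}(P)$ is a disjoint union of copies of $P$. Let $P_x$ be the copy containing $x$.

Let $f\colon\D\to U^{\an}$ pass through $x$; we may assume that $f(0)=x$. By (i), $f$ factors through $\tube{y}$. For $i\leq\delta$ the function $t_i\circ f$ is invertible, so $|u_i\circ f|<1$. For $i>\delta$ the same inequality is automatic. As $\D$ is connected, $f$ factors through $P_x$.

An analytic function $\D\to\D$ has derivative of absolute value at most $1$ at the origin, and linear maps attain this bound. Hence $|v|_{\mathrm{KR}}=\max_i|du_i(v)|$. At $x$ we have $du_i=dt_i/t_i$ for $i\leq\delta$ and $du_i=dt_i$ for $i>\delta$. By (M2) these form an $R$-basis of $Q_x$.
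\end{proof}

\begin{prop}\label{criterion}
Let $N\geq3$ be invertible in $k$, and let $S$ be a reduced $K$-scheme of finite type.
\begin{itemize}
\item[(i)] Every morphism $S^{\an}\to\M^{[N],\an}_{g,K}$ is algebraic.
\item[(ii)] An analytic family over $S^{\an}$ is algebraic if and only if its torsor of level $N$-structures is algebraic.
\end{itemize}
\end{prop}

\begin{proof}
(i) By Lemma~\ref{descent} we may assume that $S$ is good. By Lemma~\ref{charts} and Theorem~\ref{thmC}(ii), the morphism extends to $\bar S^{\an}\to Y_K^{\an}$. This extension is algebraic by GAGA.

(ii) Suppose that the torsor is $T^{\an}$ for a $G_N$-torsor $T\to S$. By (i), its $G_N$-equivariant classifying map comes from an algebraic morphism $T\to U$. This defines a morphism $S\to[U/G_N]=\M_{g,K}$, that is, an algebraic family whose analytification is the given one. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
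If $p>0$, then $N$ is invertible in $k$, and Borel hyperbolicity is Proposition~\ref{criterion}(i). If $p=0$, choose a prime $\ell\geq3$ invertible in $k$. By Lemma~\ref{RET} and Proposition~\ref{criterion}(ii) at level $\ell$, every analytic family over $S^{\an}$ is algebraic. A level $N$-structure on it is a section of an algebraic finite \'etale cover, so it is algebraic too.

For Brody hyperbolicity it remains to show that an algebraic morphism $f\colon G\to\M^{[N]}_{g,K}$ is constant. For $G=\Gm$ this follows from (M1) and Proposition~\ref{pencil}. A smooth connected affine group is the union of its Borel subgroups, each isomorphic as a variety to some $\A^i\times\Gm^j$. So the claim holds for affine groups, and by Chevalley's theorem we may assume that $G$ is an abelian variety.

Suppose that $f$ is not constant. If $df=0$, then $p>0$ and $f$ factors through the relative Frobenius $G\to G^{(p)}$. This can happen only finitely many times in succession. After replacing $G$ and translating, we may thus assume that $df\neq0$ at the origin. Choose a smooth connected projective curve $\iota\colon\Gamma\to G$ through the origin along which this differential is non-zero. For $m$ invertible in $K$, the morphism $f\circ[m]\circ\iota$ defines a smooth family $X_m\to\Gamma$ with non-zero Kodaira--Spencer class. The number $\omega^2_{X_m/\Gamma}$ is the degree of the pullback of a fixed line bundle on $\M_g$, and $[m]^*$ acts as $m^2$ on numerical classes of line bundles on $G$. Hence $\omega_{X_m/\Gamma}^2=m^2\omega_{X_1/\Gamma}^2$. For large $m$ this contradicts Theorem~\ref{szpiro}(ii).
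\end{proof}

\section{Removing the level structure}\label{nolevel}

\subsection{Families over the affine line}
The examples in the second case below use trinomials of the kind studied by Abhyankar \cite{Abh}. In the borderline case $p=2g+1$ we use trigonal curves.

\begin{prop}\label{examples}
Suppose that $0<p\leq2g+1$ and $(g,p)\neq(2,5)$. Then there is a non-isotrivial smooth projective family of genus $g$ curves over $\A^1_K$.
\end{prop}

\begin{proof}
Let $s$ be the coordinate on the base.

\emph{Case 1: $p=2$.} Take the Artin--Schreier curves
\[
y^2+y=F_s(x):=x^{2g+1}+sx^3 .
\]
At infinity, with $x=1/u$ and $y=v/u^{g+1}$, the equation is $v^2+u^{g+1}v=u+su^{2g-1}$. So the family is smooth of genus $g$. An isomorphism between the fibres over $s$ and $s'$ respects the hyperelliptic map and its only branch point. It thus gives $a\neq0$ and $b$ with
\[
F_s(ax+b)\equiv F_{s'}(x)\pmod{\{h^2+h: h\in K[x]\}}.
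\]
Each class has a unique representative involving only odd powers of $x$. Write $F_s(x+b)=\sum c_i(b)x^i$. Comparing the coefficients of $x^{2g+1}$ and of $x$ in these representatives gives
\[
a^{2g+1}=1,\qquad \sum_{j\geq0}c_{2^j}(b)^{1/2^j}=0.
\]
Here $c_1(b)=b^{2g}+sb^2$ has degree $2g$ in $b$, and the other $c_{2^j}$ have smaller degree. For fixed $s$ there are therefore finitely many pairs $(a,b)$, hence finitely many $s'$.

\emph{Case 2: $3\leq p\leq2g-1$.} Choose $m\in\{2g+1,2g+2\}$ prime to $p$, and take
\[
y^2=x^m+sx^p+1 .
\]
The derivative of the right side is $mx^{m-1}$, so this monic polynomial is separable for every $s$. We get a smooth family of genus $g$. Give $\overline{K(s)}$ an absolute value which is trivial on $K$ and has $|s|>1$. By the Newton polygon, $p$ roots have absolute value less than $1$, and the other $m-p\geq2$ roots have a common absolute value greater than $1$. For two small roots $\alpha,\alpha'$ and two large roots $\beta,\beta'$ we get
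\[
0<\left|\frac{(\alpha-\alpha')(\beta-\beta')}{(\alpha-\beta)(\alpha'-\beta')}\right|<1 .
\]
This cross-ratio of branch points is not in $K$, so the family is not isotrivial.

\emph{Case 3: $p=2g+1$ and $g\geq3$.} Take
\begin{equation}\label{trigonal}
F:=wx^3+sx+w^g+1=0 .
\end{equation}
The closure of this curve in $\PP^1_x\times\A^1_w$ is finite flat of degree $3$ over $\A^1_w$. The identity
\[
F-x\,\partial_xF+2w\,\partial_wF=(2g+1)w^g+1=1
\]
shows that it is smooth where $x\neq\infty$, for every $s$. In the coordinate $\xi=1/x$ the equation is $w+s\xi^2+(w^g+1)\xi^3=0$, which is smooth at $\xi=0$.

To compactify over $w=\infty$, put $u=1/w$. Since $2g+1$ is a prime greater than $3$, we have $g\not\equiv1\pmod 3$. Glue in the following chart, whose equation is \eqref{trigonal} after the indicated substitution:
\[
\begin{array}{lll}
g=3m: & x=w^mX, & X^3+su^{2m+1}X+u+u^{g+1}=0,\\[2pt]
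g=3m+2: & x=w^m/X, & (1+u^g)X^3+su^{2m+2}X^2+u=0.
\end{array}
\]
In both cases there is a single point over $u=0$, and it is smooth. We obtain a smooth projective family of triple covers $w\colon C_s\to\PP^1$. They are totally ramified at a point $P$ over $\infty$, and hence connected. Up to the factor $-27$, the discriminant over $\A^1_w$ is
\begin{equation}\label{disc}
w^{2g+2}+2w^{g+2}+w^2+\tfrac{4}{27}s^3w .
\end{equation}
The ramification divisor thus has degree $(2g+2)+2$, and $C_s$ has genus $g$ by Riemann--Hurwitz.

Clifford's theorem gives $h^0(3P)=2$, so $P$ determines $w$ up to an affine substitution. As $g\geq3$, we also have $h^0(gP)\geq2$. Since $p>2g-2$, a curve of genus $g$ has only finitely many points with this property \cite[Corollary 1.8]{SV}. If the family were isotrivial, infinitely many of the divisors \eqref{disc} would therefore be related by substitutions $w\mapsto aw+b$. But the coefficient of $w^{2g+1}$ forces $b=0$, and that of $w^{g+2}$ then forces $a^g=1$. So each $s$ is related to only finitely many others, and the family is not isotrivial.
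\end{proof}

\subsection{Genus two in characteristic five}
Here wild monodromy exists, but it cannot occur near the boundary of the moduli space. This lets us adapt the classical proof of Picard's theorem by logarithmic derivatives. We write $\eta_r$ for the Gauss point of radius $r$ and $|\cdot|_r$ for its norm.

Recall that in characteristic different from $2$ the coarse space $M_{2,K}=M_{0,6}/\mathfrak S_6$ is affine. The $K$-algebra $\OO(M_{0,6})$ is generated by the cross-ratios of the six points.

\begin{lem}\label{five-local}
Let $(g,p)=(2,5)$, and let $\mu$ be the moduli map of an analytic family over $\D^*$. For every $J\in\OO(M_{2,K})$, the function $J\circ\mu$ has at most a pole at $0$.
\end{lem}

\begin{proof}
The orderings of the six Weierstrass points form an $\mathfrak S_6$-torsor $T\to\D^*$ with an equivariant map to $M_{0,6}^{\an}$. Let $T^0$ be a connected component of $T$, and let $L$ be the fraction field of $\OO(\D)$. We claim that every cross-ratio $u$, as a function on $T^0$, is algebraic over $L$. Then $J\circ\mu$ is algebraic over $L$. An equation for it gives $|J\circ\mu|_r=O(r^{-j})$ as $r\to0$, for some $j$, and this proves the lemma.

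The product $\prod_u(X-u)$ over all cross-ratios has coefficients in $\OO(\D^*)$. If they all lie in $\OO(\D)$, the claim holds. Otherwise some coefficient $b$ has $|b|_r>1$ for all small $r$. Take such an $r$ in $|K^\times|$, and a point $\eta\in T$ above $\eta_r$. Some cross-ratio satisfies $|u(\eta)|>1$, so the six-pointed line at $\eta$ has singular stable reduction. This reduction has one, two or three nodes. Each node partitions the six labels into two parts of size at least $2$, and the stabilizer of $\eta$ in $\mathfrak S_6$ permutes these partitions. An element of order $5$ in the stabilizer would preserve each partition and each part. This is impossible, since its orbits have sizes $5$ and $1$.

The Galois extension of completed residue fields $\HH(\eta)/\HH(\eta_r)$ thus has degree prime to $5$. The value group of $\HH(\eta_r)$ is the divisible group $|K^\times|$, so the extension is unramified. The derivation $\partial=z\,d/dz$ preserves the valuation ring of $\HH(\eta_r)$, hence also that of $\HH(\eta)$. Scaling by elements of $K$, we obtain
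\begin{equation}\label{logder}
|\partial h(\eta)|\leq|h(\eta)|\qquad\text{for every function $h$ analytic near $\eta$.}
\end{equation}

Now let $u$ be a cross-ratio which is not constant on $T^0$. On the smooth curve $T^0$ a function killed by $\partial$ is a fifth power. After extracting finitely many fifth roots we may therefore assume that $\partial u\neq0$. The functions $u$ and $u-1$ are still invertible, so
\[
\alpha=\frac{\partial u}{u},\qquad\beta=\frac{\partial u}{u-1}
\]
are analytic on $T^0$. By \eqref{logder}, the coefficients of their characteristic polynomials over $\OO(\D^*)$ have norm at most $1$ at $\eta_r$ for all small $r\in|K^\times|$. These coefficients thus lie in $\OO(\D)$. Hence $u=\beta/(\beta-\alpha)$ is algebraic over $L$.
\end{proof}

\begin{prop}\label{five}
Let $(g,p)=(2,5)$.
\begin{itemize}
\item[(i)] For $S$ reduced of finite type, the moduli map $\mu$ of every analytic family over $S^{\an}$ is algebraic.
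\item[(ii)] There is a non-isotrivial smooth projective family over $\Gm$.
\item[(iii)] There is an analytic family over $\A^{1,\an}$ which is not algebraic.
\end{itemize}
\end{prop}

\begin{proof}
(i) By Lemma~\ref{descent} we may assume that $S$ is good. Let $J\in\OO(M_{2,K})$. In a chart of Lemma~\ref{charts}, expand $J\circ\mu=\sum_nh_nz_1^n$. The $h_n$ are functions on the smooth connected space $W\times(\D^*)^{a-1}$. By Baire's theorem, applied to the $K$-points of a small closed polydisc, there is a $K$-point at which no non-zero $h_n$ vanishes. Lemma~\ref{five-local}, applied to the punctured disc over this point, shows that $h_n=0$ for $n\ll0$. The same holds for the other variables. So $J\circ\mu$ has poles of bounded order along the boundary, and it is algebraic by GAGA. Since $M_{2,K}$ is affine, $\mu$ is algebraic.

(ii) The curve $y^2=x^5+x^2+s$ is smooth for $s\neq0$, because the derivative of the right side is $2x$. At $s=0$ it degenerates to a stable curve with one node.

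(iii) Let $h=\sum_{5\nmid n}a_ns^n$ be an entire function which is not a polynomial, and take $y^2=x^5-x-h(s)$. Its Weierstrass locus consists of the section at infinity and the $\Z/5$-torsor $x^5-x=h$. If the family were algebraic, this torsor would be too. Then $h=Q+v^5-v$ with $Q$ a polynomial and $v=\sum v_ns^n$ entire. Choose $n>\deg Q$ with $a_n\neq0$. Comparing coefficients gives $v_{5^jn}=(-a_n)^{5^j}$ for all $j\geq0$. So $v$ has finite radius of convergence, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Assume (iii). There is a prime $\ell\geq3$, invertible in $k$, such that $|G_\ell|$ is invertible in $K$. This is clear for $p=0$. For $p>2g+1$, use Dirichlet's theorem to choose $\ell$ to be a primitive root modulo $p$; then $p\nmid\ell^i-1$ for $1\leq i\leq2g$. By Lemma~\ref{RET}, the torsor of level $\ell$-structures of any analytic family over $S^{\an}$ is algebraic. So (i) follows from Proposition~\ref{criterion}(ii), and in particular all moduli maps are algebraic.

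If the base is a smooth connected group $G$, a connected component of this torsor is a Galois \'etale cover of $G$ whose degree is invertible in $K$. Such a cover is again a smooth connected algebraic group \cite[Proposition 1.1]{BS}. Its map to $\M^{[\ell]}_{g,K}$ is constant by Theorem~\ref{thmA}, which gives (ii).

Now assume that $0<p\leq2g+1$. If $(g,p)=(2,5)$, Proposition~\ref{five} shows that (i) and (ii) fail and that all moduli maps are algebraic. Otherwise take the family of Proposition~\ref{examples}, with moduli map $\mu$. It violates (ii) for the additive group. Pull it back along an entire function $h$ which is not a polynomial. Such a function takes every value in $K$ infinitely often, so $\mu\circ h$ is non-constant and has infinite fibres. This moduli map is not algebraic, and hence neither is the family.
\end{proof}

\begin{rmk}
The last argument also shows that Proposition~\ref{examples} is sharp. A non-isotrivial smooth projective family of genus $g$ curves over $\A^1_K$ exists if and only if $0<p\leq2g+1$ and $(g,p)\neq(2,5)$.
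\end{rmk}

\end{document}
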